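\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{conjecture}{Conjecture}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{keylemma}[equation]{Key Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}

\title{Almost all symplectic groups are framed boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
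\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is a conjecture of J.~C.~Becker and R.~E.~Schultz about Lie groups as framed manifolds.

Let $G$ be a compact connected Lie group of dimension $d>0$. Left translation gives a framing $L$ of $G$, and hence an element
\begin{equation*}
  [G]=[G,L]\in\pi_d^s
\end{equation*}
of the stable homotopy groups of spheres. The study of these elements goes back to Gershenson \cite{Ger} and to Atiyah and Smith \cite{AS}. They are often non-zero in low rank: $[Sp(1)]$ generates $\pi_3^s=\Z/24$, $[Sp(2)]$ has order $3$ and $[Sp(3)]$ has order $2$, cf.\ \cite{Oss}. On the other hand, Knapp showed that the filtration of $[G]$ grows with the rank \cite{Kna}, and Ossa that $72[G]=0$ \cite{Oss}. The following was proposed in \cite{BS}, with a bound of about $10$ in mind.

\begin{conjecture}[Becker--Schultz]
If the rank of $G$ is sufficiently large, then $[G]=0$.
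\end{conjecture}

For the symplectic groups, Minami showed that the $3$-component of $[Sp(n)]$ vanishes for $n\geq3$, $n\neq5,7,11$ \cite{Min03}, and that $[Sp(n)]=0$ when $8$ divides $n$ \cite{Min07}. In \cite{Min16} he went on to state that $[Sp(n)]=0$ for all $n\geq4$, with similar statements for the other simple groups, and he reworked the argument in \cite{Min22}. However, the relations on which that argument rests are too weak to imply its conclusion, as is shown in sect.~\ref{sec:discussion}. I therefore treat the conjecture as open, and use nothing from these papers. Our main result is

\begin{theoremA}\label{thm:A}
\begin{enumerate}
\item For $n\geq3$, the order of $[Sp(n)]$ is a power of $2$.
\item Let $r$ be the largest power of $2$ that divides $n+1$. If $n\geq r\,2^{4r-1}$, then $[Sp(n)]=0$.
\end{enumerate}
\end{theoremA}

Thus $Sp(n)$ bounds for all even $n\geq8$, for all $n\equiv1\pmod4$ with $n\geq256$, and so on. Among the $n\leq X$ there are at most $O(X/\log X)$ for which $Sp(n)$ does not bound, and an infinite sequence of such $n$ must converge to $-1$ in the $2$-adic integers.

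\begin{remark}
This falls short of the full conjecture, even for the symplectic groups. The $2$-component is left undecided when $n<r\,2^{4r-1}$, in particular for $n=2^k-1$, $k\geq3$.
\end{remark}

The idea is to study $L$ together with a family of other framings. Let $L_m$, $m\in\Z$, be the framing of $Sp(n)$ obtained by twisting $L$ with $m$ copies of the standard representation on $\HH^n$, so that $L_0=L$.

\begin{theoremA}\label{thm:B}
\begin{enumerate}
\item For all $n\geq1$ and $m\in\Z$,
\begin{equation*}
  [Sp(n),L_m]=(-1)^n\binom{m-1}{n}[Sp(n)].
\end{equation*}
\item If $r\geq1$ and $n\geq r\,2^{4r-1}$, then $[Sp(n),L_{-r}]=0$.
\end{enumerate}
\end{theoremA}

So for each $m\neq0$, the manifold $(Sp(n),L_m)$ bounds for \emph{all} large $n$. Theorem~\ref{thm:A}(ii) comes from choosing $m$ so that the binomial coefficient is odd.

Several of the ingredients have been used before. Twisting by representations and the use of the Adams conjecture are familiar from \cite{Woo} and \cite{Oss}. Disc bundles associated with subgroups $S^1$ and $S^3$ were examined as null-bordisms by Astey, Guest and Pastor \cite{AGP}. Our key lemma replaces these by a null-bordism for principal $Sp(r)$-bundles, built from the polar decomposition of matrices, which also underlies Miller's splitting \cite{Mil}. We apply it to two-sided actions of the kind introduced by Gromoll and Meyer \cite{GM}. The covering in Lemma~\ref{lem:nil} is the one used by Singhof for the unitary groups \cite{Sin}.

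The remaining sections are:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[2.] Twisted framings
\item[3.] Two-sided actions
\item[4.] The key lemma
\item[5.] The binomial formula
\item[6.] Proof of Theorem~\ref{thm:A}
\item[7.] Discussion of the Becker--Schultz conjecture
\end{itemize}

\section{Twisted framings}
\label{sec:twisted}

We first fix notation for representations, cf.\ \cite[Ch.~VI]{BtD}. Let $R=R(Sp(N))$ be the complex representation ring and $I$ its augmentation ideal. We regard $RO(Sp(N))$ and $RSp(Sp(N))$ as subgroups of $R$. Let $W=\C^{2N}$ be the standard representation, and put $y=W-2N$ and $a_i=\lambda^i(y)$. Then
\begin{equation*}
  R=\Z[a_1,\dots,a_N],\qquad I=(a_1,\dots,a_N).
\end{equation*}
An irreducible representation is real or quaternionic according as the central element $-1$ acts by $+1$ or $-1$. If $R=R^+\oplus R^-$ is the corresponding grading, then $RO=R^++2R$ and $RSp=R^-+2R$. Since $\lambda_t(y)\equiv\lambda_t(W)(1+t^2)^{-N}$ modulo $2$, the class of $a_i$ in $R/2R$ is homogeneous of parity $i$. Giving $a_i$ the weight $i$, we conclude that
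\begin{equation}\label{eq:real}
  \text{an element of $R$ is real if and only if its monomials of odd weight have even coefficients,}
\end{equation}
and that monomials of odd weight are quaternionic. For $N'\leq N$, restriction to the standard subgroup $Sp(N')$ preserves $y$. It has the section $a_i\mapsto a_i$, $i\leq N'$, a ring homomorphism which preserves $I$, $I^2$ and, by \eqref{eq:real}, real elements.

Three real elements of $I$ will be needed, all compatible with restriction:
\begin{equation}\label{eq:vqs}
  v=2y,\qquad q=y^2,\qquad s=S^2(y)=\tfrac12(y^2+\psi^2y).
\end{equation}
Let $V=\HH^N$ be the standard representation, viewed as a real one, and write $\equiv$ for equality up to trivial representations. The complexifications of $V$, $\End_\HH(V)$ and $\mathfrak{sp}(N)$ are $2W$, $W^2$ and $S^2W$, so
\begin{equation}\label{eq:reps}
  V\equiv v,\qquad \End_\HH(V)\equiv q+2Nv,\qquad \mathfrak{sp}(N)\equiv s+Nv.
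\end{equation}

From now on $G=Sp(n)$, with Lie algebra $\g$ and dimension $d$. Let $\pi^0(G)$ be its stable cohomotopy ring. The reduced group $\tilde\pi^0(G)$ is a finite nilpotent ideal, so $1+\tilde\pi^0(G)$ is a finite abelian group, with $p$-component $1+\tilde\pi^0(G)_{(p)}$. The Pontryagin--Thom construction for $L$ is a stable map $S^d\to G_+$, and composition with it defines a homomorphism
\begin{equation*}
  \int\colon\pi^0(G)\to\pi_d^s,\qquad \int1=[G].
\end{equation*}

A real representation $\rho$ of $G$ gives the stable framing
\begin{equation}\label{eq:Lrho}
  L_\rho\colon TG\oplus\rho\to G\times(\g\oplus\rho),\qquad (gX,w)\mapsto(g,X,\rho(g)w).
\end{equation}
For virtual $\rho$ one uses $\rho(g)^{-1}$ on the negative part. The framing $L_m$ of the introduction is $L_{mv}$. A change of framing by $\phi\colon G\to SO(N)$ composes the Pontryagin--Thom map with a map $G_+\wedge S^N\to S^N$ that represents $J(\phi)^{\pm1}$. We normalise the $J$-homomorphism so that the sign is $+$. Then
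\begin{equation}\label{eq:int}
  [G,L_\rho]=\int u_\rho,\qquad u_\rho=J(\rho)\in1+\tilde\pi^0(G).
\end{equation}
One has $u_{\rho+\rho'}=u_\rho u_{\rho'}$, and $u_\rho=1$ for trivial $\rho$. We write $u=u_v$.

\begin{lemma}\label{lem:J}
Let $\rho\in RO(G)$.
\begin{enumerate}
\item If $\rho\in I^2$, then $u_\rho=1$. In particular $u_q=1$.
\item If the prime $p$ does not divide $k$, then $u_{\psi^k\rho}$ and $u_\rho$ have the same $p$-component.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b(\rho)\in KO(\Sigma G)$ be the pull-back along $\Sigma G\to BG$ of the virtual bundle associated with $\rho$. Its clutching function is $\rho$, so $u_\rho$ is trivial when the stable spherical fibration of $b(\rho)$ is. The construction also applies to complex and quaternionic representations, and it commutes with products and Adams operations.

By \eqref{eq:real}, $RO(G)\cap I^2$ is spanned by elements of three kinds: products of two real elements of $I$, products of two quaternionic elements of $I$, and realifications of products of two elements of $I$. Products of reduced classes vanish on a suspension. This gives (i).

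The Adams conjecture, proved in \cite{Qui}, says that for a finite complex $X$ and $\xi\in KO(X)$, the class $k^l(\psi^k\xi-\xi)$ is stably fibre homotopy trivial for some $l$. Taking $\xi=b(\rho)$ gives (ii).
\end{proof}

Write $\nu$ for the $2$-adic valuation, and set
\begin{equation}\label{eq:e}
  e(r)=2^{3r+\nu(r!)}\leq2^{4r-1}.
\end{equation}

\begin{lemma}\label{lem:lift}
Let $K=Sp(r)\subset G$ be the standard subgroup, and let $\delta\in RO(K)$ have dimension zero. There exists $\rho\in RO(G)$ such that $\rho|_K=e(r)\delta$ and $u_\rho$ has trivial $2$-component.
\end{lemma}

\begin{proof}
Put $e=e(r)$, and let $\Lambda=(RO(K)\cap I)/(RO(K)\cap I^2)$. This is a lattice of rank $r$. The Chern character identifies $\Lambda\otimes\Q$ with the indecomposables of $H^*(BK;\Q)$, which lie in degrees $4,8,\dots,4r$. Hence $\psi^3-1$ has determinant $\prod_{i=1}^r(9^i-1)$ on $\Lambda$. As $\nu(9^i-1)=3+\nu(i)$, the determinant is $ce$ with $c$ odd. It annihilates the cokernel, so
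\begin{equation*}
  ce\,\delta=(\psi^3-1)\delta_1+\delta_2,\qquad\delta_1\in RO(K)\cap I,\quad\delta_2\in RO(K)\cap I^2.
\end{equation*}
Denote by a tilde the section of restriction described after \eqref{eq:real}, and put
\begin{equation*}
  \rho_0=e\tilde\delta,\qquad\rho_1=(\psi^3-1)\tilde\delta_1+\tilde\delta_2.
\end{equation*}
By Lemma~\ref{lem:J}, $u_{\rho_1}$ has trivial $2$-component. Choose an integer $t$ with $tc\equiv1$ modulo the order of the $2$-component of $u_{\rho_0}$. Then $\rho=t\rho_1+(1-tc)\rho_0$ has both properties.
\end{proof}

\begin{lemma}\label{lem:nil}
In $\pi^0(G)$, $(u-1)^{n+1}=0$.
\end{lemma}

\begin{proof}
The standard representation factors as $G\subset U(2n)\subset SO(4n)$. Choose distinct points $\zeta_0,\dots,\zeta_n$ on the unit circle with positive imaginary part, and let $U_i\subset G$ be the open set of elements that do not have $\zeta_i$ as an eigenvalue. The $2n$ eigenvalues of an element of $G$ come in conjugate pairs, so at most $n$ of them have positive imaginary part. Thus the $U_i$ cover $G$.

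The unitary matrices without the eigenvalue $\zeta_i$ form a contractible space, by the Cayley transform. Therefore $u-1$ restricts to zero on $U_i$, and lifts to $\pi^0(G,U_i)$. The product of the $n+1$ lifts lies in $\pi^0(G,G)=0$.
\end{proof}

\section{Two-sided actions}
\label{sec:actions}

Let $K$ be a compact Lie group, $M$ a closed $K$-manifold and $\gamma=\gamma_+-\gamma_-$ a virtual real representation of $K$. By a \emph{$\gamma$-framing} of $M$ we mean an isomorphism of $K$-vector bundles
\begin{equation*}
  TM\oplus\gamma_-\oplus\tau\cong M\times(\gamma_+\oplus\tau)
\end{equation*}
for some representation $\tau$, where trivial representations may be added on either side. If we forget the action and choose bases, we obtain a stable framing of $M$. Its bordism class is independent of the bases up to sign.

Now let $K=Sp(r)\subset G$ be the standard subgroup. Let $a,b\geq0$ be integers with
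\begin{equation}\label{eq:ab}
  |a-b|=1,\qquad r\max(a,b)\leq n.
\end{equation}
Let $\alpha\colon K\to G$ be the sum of $a$ copies of the standard representation and a trivial one, and define $\beta$ in the same way with $b$ copies. Then $K$ acts on the manifold $G$ by
\begin{equation}\label{eq:action}
  k\cdot g=\alpha(k)\,g\,\beta(k)^{-1}.
\end{equation}
The action is free. Indeed, if $k$ has a fixed point, then $\alpha(k)$ and $\beta(k)$ are conjugate. The ranks of $\alpha(k)-1$ and $\beta(k)-1$ are $a$ and $b$ times the rank of $k-1$, so $k=1$.

\begin{lemma}\label{lem:h}
For large $N$ there is a map $h\colon G\to Sp(N)$, homotopic to the inclusion, such that for $k\in K\subset Sp(N)$,
\begin{equation*}
  h(k\cdot g)=k\,h(g)\quad\text{if $a>b$},\qquad h(k\cdot g)=h(g)\,k^{-1}\quad\text{if $a<b$}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $U$ be the sum of $\min(a,b)$ copies of the standard quaternionic representation of $K$, and write $\alpha=U\oplus P$ and $\beta=U\oplus P'$. One of $P$, $P'$ is trivial, and the other is the sum of the standard representation and a trivial one.

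Since the action is free, $G\times_KU$ is a quaternionic vector bundle over a compact manifold, so it embeds in a trivial bundle. This gives a family of isometric embeddings $j_g\colon U\to\HH^l$ with $j_{k\cdot g}=j_gk^{-1}$. Let $C_g$ be the orthogonal complement of $j_gU$. Define $h(g)$ to be the composite
\begin{equation*}
  P'\oplus\HH^l\cong P'\oplus U\oplus C_g\xrightarrow{\ g\oplus1\ }P\oplus U\oplus C_g\cong P\oplus\HH^l,
\end{equation*}
where the outer isomorphisms are given by $j_g$. This is equivariant for the actions of $K$ on $P'$ and $P$. We identify both ends with $\HH^N$, putting the standard summand first, and obtain the stated formulas.

For large $l$ the space of isometric embeddings $U\to\HH^l$ is $d$-connected. Then $j$ is non-equivariantly homotopic to a constant map, and $h$ is homotopic to $g\mapsto g\oplus1$, multiplied on both sides by constant matrices. As $Sp(N)$ is connected, this completes the proof.
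\end{proof}

\begin{proposition}\label{prop:equiv}
Give $G$ the action \eqref{eq:action}, and let $\rho\in RO(G)$. Up to homotopy, $L_\rho$ underlies a $\gamma$-framing with
\begin{equation*}
  \gamma=b(s+nv)+\tbinom b2q+(a-b)\,\rho|_K.
\end{equation*}
\end{proposition}

\begin{proof}
The element $k$ sends the tangent vector $gX$ to $(k\cdot g)\,\beta(k)X\beta(k)^{-1}$. So $L$ is a $\beta^*\g$-framing. We have $\beta^*y=by$ and $S^2(by)=bs+\binom b2q$, and \eqref{eq:reps} gives
\begin{equation*}
  \beta^*\g\equiv b(s+nv)+\tbinom b2q.
\end{equation*}

Let $\sigma$ be a real representation of $Sp(N)$, let $\sigma_0$ be its underlying vector space with trivial action, and let $h$ be as in Lemma~\ref{lem:h}. Then $(g,w)\mapsto(g,\sigma(h(g))w)$ is an equivariant isomorphism
\begin{equation*}
  G\times\sigma_0\to G\times\sigma|_K\quad\text{if $a>b$},\qquad G\times\sigma|_K\to G\times\sigma_0\quad\text{if $a<b$}.
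\end{equation*}
Adding it to $L$ gives a $(\beta^*\g+(a-b)\sigma|_K)$-framing. Since $h$ is homotopic to the inclusion, the underlying framing is homotopic to the framing \eqref{eq:Lrho} for $\sigma|_G$. For virtual $\sigma$ one uses the inverse isomorphism on the negative part. Finally, every $\rho\in RO(G)$ is the restriction of some $\sigma\in RO(Sp(N))$.
\end{proof}

\section{The key lemma}
\label{sec:key}

In this section $K=Sp(r)$, with Lie algebra $\kk$ and standard representation $V$. We have $\End_\HH(V)=\kk\oplus\Herm(V)$, where $\Herm(V)$ consists of the self-adjoint endomorphisms. Let $\HH^r$ carry the trivial action, so that $\Hom_\HH(\HH^r,V)=rV$. By \eqref{eq:reps},
\begin{equation}\label{eq:gamma0}
  q+rv\equiv\kk+\Herm(V)-\Hom_\HH(\HH^r,V).
\end{equation}

\begin{keylemma}\label{lem:key}
A closed manifold with a free action of $Sp(r)$ and a $(q+rv)$-framing is a framed boundary.
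\end{keylemma}

\begin{proof}
Let $M$ be the manifold and $\pi\colon M\to B=M/K$ the projection. Over $B$ we have the quaternionic bundle $E=M\times_KV$ and the real vector bundles
\begin{equation*}
  \mathcal A=\Hom_\HH(\HH^r,E),\qquad\mathcal H=\Herm(E).
\end{equation*}
The fundamental vector fields give an equivariant isomorphism $TM\cong\pi^*TB\oplus\kk$. We divide the equivariant framing by $K$, use \eqref{eq:gamma0}, and cancel the bundle $M\times_K\kk$. The result is a stable isomorphism
\begin{equation}\label{eq:theta}
  \theta\colon TB\oplus\mathcal A\cong\mathcal H.
\end{equation}
Let $Z$ be the total space of $\mathcal A$. We may read \eqref{eq:theta} as a stable isomorphism between $TZ$ and the pull-back of $\mathcal H$ to $Z$. Consequently the zero set of any section of this pull-back, over $Z$ or over $Z\times[-1,1]$, is stably framed if the section is transverse to zero.

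Consider the section
\begin{equation*}
  f(A,t)=AA^*-t\cdot1_E,\qquad(A,t)\in Z\times[-1,1].
\end{equation*}
Its zero set is compact, and it has no zeros with $t=-1$, because $AA^*$ is positive semi-definite. The zeros with $t=1$ are the isometries from $\HH^r$ to the fibres of $E$. They form a copy of $M$, embedded by $m\mapsto[m,1]$, where $1$ is the identity matrix.

The pull-backs of $\mathcal A$ and $\mathcal H$ to $M$ are canonically trivial. In these trivialisations, the derivative of the embedding along the fibres of $\pi$ and the fibre derivative of $f(\,\cdot\,,1)$ form the sequence
\begin{equation}\label{eq:exact}
  0\to\kk\xrightarrow{\ X\mapsto-X\ }\Hom_\HH(\HH^r,V)\xrightarrow{\ Y\mapsto Y+Y^*\ }\Herm(V)\to0.
\end{equation}
It is exact, so $f(\,\cdot\,,1)$ is transverse to zero. After a small compactly supported perturbation, fixed near $t=\pm1$, the section $f$ is transverse to zero everywhere. Its zero set is then a compact stably framed manifold with boundary $M$.

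It remains to identify the framing on the boundary. The pull-back of $\theta$ and the canonical trivialisations of $\pi^*\mathcal A$ and $\pi^*\mathcal H$ give a stable trivialisation of $\pi^*TB$. By the construction of $\theta$, its sum with the product bundle $M\times\kk$ is the given framing of $M$. The boundary framing is obtained from the same trivialisation of $\pi^*TB$ and from a splitting of \eqref{eq:exact}. But \eqref{eq:exact} does not depend on the point of $M$. The two framings therefore differ by a constant linear isomorphism, and their bordism classes agree up to sign.
\end{proof}

Combining this with Proposition~\ref{prop:equiv} and \eqref{eq:int}, we get

\begin{corollary}\label{cor:root}
Suppose that $r,a,b$ satisfy \eqref{eq:ab}, and that $\rho\in RO(G)$ satisfies
\begin{equation*}
  b(s+nv)+\tbinom b2q+(a-b)\,\rho|_K\equiv q+rv
\end{equation*}
on $K=Sp(r)$. Then $\int u_\rho=0$.\qed
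\end{corollary}

\section{The binomial formula}
\label{sec:binomial}

We first apply Corollary~\ref{cor:root} with $(a,b)=(1,0)$ and $\rho=q+rv$. Since $u_q=1$, it gives
\begin{equation}\label{eq:roots}
  \int u^r=0\qquad\text{for }1\leq r\leq n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
Put $x=u-1$. For $0\leq k<n$, the element $ux^k$ is an integral linear combination of $u,u^2,\dots,u^n$. Thus $\int ux^k=0$ by \eqref{eq:roots}. By Lemma~\ref{lem:nil},
\begin{equation*}
  u^m=u(1+x)^{m-1}=\sum_{k=0}^n\binom{m-1}{k}ux^k
\end{equation*}
for every integer $m$, and so $\int u^m=\binom{m-1}{n}\int ux^n$. For $m=0$ this reads $[G]=(-1)^n\int ux^n$. Hence
\begin{equation}\label{eq:binomial}
  \int u^m=(-1)^n\binom{m-1}{n}[G].\qedhere
\end{equation}
\end{proof}

After localisation at a prime $p$, the unit $u$ lies in a finite $p$-group, so that $u^m$ is defined for all $m\in\Z_{(p)}$. Both sides of \eqref{eq:binomial} are then $p$-adically locally constant in $m$. The formula therefore holds in $(\pi_d^s)_{(p)}$ for all $m\in\Z_{(p)}$.

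\section{Proof of Theorem~\ref{thm:A}}
\label{sec:proof}

In view of \eqref{eq:binomial}, the task is to find further exponents $m$ with $\int u^m=0$. We treat the odd primes and the prime $2$ separately.

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(i)}]
We work locally at an odd prime $p$. By \eqref{eq:vqs}, $4s=2q+\psi^2v$. Lemma~\ref{lem:J} then shows that $u_s^4=u$, that is, $u_s=u^{1/4}$.

Apply Corollary~\ref{cor:root} with $(a,b)=(0,1)$ and $\rho=s-q+(n-r)v$, for $r=1,\dots,n$. It gives $\int u^{i+1/4}=0$ for $i=0,\dots,n-1$. By \eqref{eq:binomial},
\begin{equation*}
  \binom{i-3/4}{n}[G]=0\qquad\text{for }0\leq i\leq n-1.
\end{equation*}
We take successive differences, using $\binom{z+1}{k}-\binom zk=\binom z{k-1}$, and find that
\begin{equation}\label{eq:odd}
  \binom{-3/4}{k}[G]=0\qquad\text{for }1\leq k\leq n.
\end{equation}
For $k=1$ the coefficient is $-3/4$, a unit when $p\geq5$. For $k=3$ it is $-77/128$, a unit when $p=3$. So $[G]$ vanishes at every odd prime if $n\geq3$.
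\end{proof}

Note that for $n=1$ and $n=2$ the coefficients in \eqref{eq:odd} are divisible by $3$, in agreement with the known values of $[Sp(1)]$ and $[Sp(2)]$.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)}]
Here $n\geq8$, so by Theorem~\ref{thm:A}(i) and \eqref{eq:binomial} the order of $\int u^{-r}$ is a power of $2$. We may thus work locally at $2$.

Let $e=e(r)$ and $(a,b)=(e-1,e)$. Condition \eqref{eq:ab} holds by \eqref{eq:e} and the hypothesis on $n$. Lemma~\ref{lem:lift} provides $\rho'\in RO(G)$ with
\begin{equation*}
  \rho'|_K=e(s+nv),\qquad u_{\rho'}=1\text{ locally at }2.
\end{equation*}
The element
\begin{equation*}
  \rho=\rho'+\Bigl(\tbinom e2-1\Bigr)q-rv
\end{equation*}
satisfies the equation of Corollary~\ref{cor:root}, so $\int u_\rho=0$. Since $u_q=1$, we have $u_\rho=u^{-r}$ locally at $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)}]
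We have $(-1)^n\binom{-r-1}{n}=\binom{n+r}{r}$, so the two parts of Theorem~\ref{thm:B} give
\begin{equation}\label{eq:final}
  \binom{n+r}{r}[G]=0\qquad\text{whenever }n\geq r\,2^{4r-1}.
\end{equation}
Let $r$ be the largest power of $2$ that divides $n+1$. Then $n\equiv r-1\pmod{2r}$, and no carry occurs when $r$ is added to $n$ in base $2$. Hence $\binom{n+r}{r}$ is odd. As the order of $[G]$ is a power of $2$, it follows that $[G]=0$.
\end{proof}

The estimate in the introduction is now immediate. Suppose that $\sqrt X\leq n\leq X$ and $[Sp(n)]\neq0$. Then $2^{5r}>r\,2^{4r-1}>n\geq\sqrt X$, so $n+1$ is divisible by the least power of $2$ that exceeds $\frac1{10}\log_2X$. There are at most $10(X+1)/\log_2X$ such $n$.

\section{Discussion of the Becker--Schultz conjecture}
\label{sec:discussion}

We first explain why Theorem~\ref{thm:A} cannot be quoted from \cite{Min16}, \cite{Min22}. I follow the later note, which presents the proof of the earlier paper with a different choice of circle subgroup $S\subset G$. The objection does not depend on that choice.

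Let $\xi$ be the line bundle over $G/S$ associated with $G\to G/S$, and let $t_j$ be the image under $J$ of the product of $\xi^j$ with the Bott class. By Ossa's formula, $[G]$ is up to sign the value of $t_1$ on the framed manifold $G/S$. In \cite{Min22} the vanishing of $t_1$ at $p=2,3$ is deduced from the linear relations
\begin{equation}\label{eq:minami}
  t_j=k\,t_{kj}\quad(p\nmid k),\qquad2t_0=0,\qquad\sum_{\mu=1}^{l}t_{k_\mu+i}=l\,t_i.
\end{equation}
Here $k_1,\dots,k_l$ are the weights of $S$ in a representation of $G$, zero weights being optional. As $G$ is semisimple, the weights add up to zero. Moreover $k^2\equiv1\pmod8$ for odd $k$, and $k^2\equiv1\pmod3$ for $k$ prime to $3$. It follows that
\begin{equation*}
  t_j=j\in(\Z/24)_{(p)}
\end{equation*}
is a solution of \eqref{eq:minami}, for every $G$ and every $S$. It is the solution given by the Hopf bundle over $S^2$. So \eqref{eq:minami} cannot imply that $t_1=0$ at either prime.

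Next we turn to the values of $n$ that are left open. If $n=2^k-1$, then $\binom{n+r}{r}$ is even for all $1\leq r\leq n$. Thus \eqref{eq:final} would not decide these cases even if its range were greatly improved. The first two of them, $Sp(1)$ and $Sp(3)$, do not bound, and I do not know whether $Sp(7)$ does. There is however a weaker statement that has no exceptions in large rank. Let $BO\langle k\rangle$ be the $(k-1)$-connected cover of $BO$.

\begin{proposition}
If $r\geq1$ and $n\geq2^{4r-1}$, then $[Sp(n)]$ maps to zero in $BO\langle4r+4\rangle$-bordism. In particular, $Sp(n)$ is a string boundary for every $n\geq8$.
\end{proposition}

\begin{proof}
Let $K=Sp(r)$ and $e=e(r)\leq n$. By Lemma~\ref{lem:lift} there is $\rho\in RO(G)$ with $\rho|_K=ev$ such that $u_\rho$ has trivial $2$-component. Put $\kappa=ev-\rho$. Locally at $2$ we have $[G,L_\kappa]=\int u^e$, which is zero by \eqref{eq:roots}. So $[G,L_\kappa]$ has odd order.

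Since $\kappa|_K=0$, we can write $\kappa=\kappa_+-\kappa_-$, where $\kappa_+$ and $\kappa_-$ act on the same vector space and agree on $K$. The framings $L$ and $L_\kappa$ differ by the map $g\mapsto\kappa_+(g)\kappa_-(g)^{-1}$. This map factors over the $(4r+2)$-connected space $G/K$, and hence lifts to the $(4r+2)$-connected cover of $O$. The two framings therefore define the same $BO\langle4r+4\rangle$-structure. The common bordism class has odd order, and by Theorem~\ref{thm:A}(i) its order is also a power of $2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP}
L.~Astey, M.~A. Guest, and G.~Pastor.
Lie groups as framed boundaries.
{\em Osaka J. Math.}, 25:891--907, 1988.

\bibitem{AS}
M.~F. Atiyah and L.~Smith.
Compact Lie groups and the stable homotopy of spheres.
{\em Topology}, 13:135--142, 1974.

\bibitem{BS}
J.~C. Becker and R.~E. Schultz.
Fixed point indices and left invariant framings.
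In {\em Geometric applications of homotopy theory I}, volume 657 of {\em Lecture Notes in Math.}, pages 1--31. Springer, 1978.

\bibitem{BtD}
T.~Br\"ocker and T.~tom Dieck.
{\em Representations of compact Lie groups}, volume 98 of {\em Graduate Texts in Mathematics}.
Springer, 1985.

\bibitem{Ger}
H.~H. Gershenson.
A problem in compact Lie groups and framed cobordism.
{\em Pacific J. Math.}, 51(1), 1974.

\bibitem{GM}
D.~Gromoll and W.~Meyer.
An exotic sphere with nonnegative sectional curvature.
{\em Ann. of Math. (2)}, 100:401--406, 1974.

\bibitem{Kna}
K.~Knapp.
Rank and Adams filtration of a Lie group.
{\em Topology}, 17:41--52, 1978.

\bibitem{Mil}
H.~Miller.
Stable splittings of Stiefel manifolds.
{\em Topology}, 24:411--419, 1985.

\bibitem{Min03}
H.~Minami.
On framed cobordism classes of classical Lie groups.
{\em J. Math. Soc. Japan}, 55(4), 2003.

\bibitem{Min07}
H.~Minami.
Remarks on framed bordism classes of classical Lie groups.
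{\em Publ. Res. Inst. Math. Sci.}, 43:461--470, 2007.

\bibitem{Min16}
H.~Minami.
On framed simple Lie groups.
{\em J. Math. Soc. Japan}, 68(3):1219--1229, 2016.

\bibitem{Min22}
H.~Minami.
A remark on a proof of $[G,L]=0$ for a Lie group $G$.
arXiv:2203.13189, 2022.

\bibitem{Oss}
E.~Ossa.
Lie groups as framed manifolds.
{\em Topology}, 21:315--323, 1982.

\bibitem{Qui}
D.~Quillen.
The Adams conjecture.
{\em Topology}, 10:67--80, 1971.

\bibitem{Sin}
W.~Singhof.
On the Lusternik--Schnirelmann category of Lie groups.
{\em Math. Z.}, 145:111--116, 1975.

\bibitem{Woo}
R.~M.~W. Wood.
Framing the exceptional Lie group $G_2$.
{\em Topology}, 15:303--320, 1976.

\end{thebibliography}

\end{document}
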